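\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pp}{\langle p\rangle}

\begin{document}

\title{Multiscale Langevin diffusions with variable noise: large deviations uniform in the mass and sharp small mass asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
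We study the second order Langevin equation with noise of strength $\ve$, a periodic microstructure of size $\delta\ll\ve$, mass $\tau=m\delta^2/\ve$ and a general variable diffusion matrix. Hu and Spiliopoulos proved a large deviations principle for fixed $m$ under a centering condition. We prove it along any $m(\ve)\to m_*\in[0,\infty)$, and without exact centering. If the overdamped equation is centered, its rate function is valid for $\tau\ll\delta^3/\ve^2$, and this threshold is sharp. We also settle their conjecture on the limit $m\to0$ for variable noise. The rate functions converge at the optimal order $m$ and the gradients of the cell solutions at the optimal order $\sqrt m$. The invariant densities converge in the weighted $L^2$ norm, at the optimal order $\sqrt m$, if the temperature varies by a factor of at most $2$. For any larger factor that norm can be infinite for every $m>0$.
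\end{abstract}

\section{Introduction}

A particle of mass $\tau$ that moves through a medium with a microstructure of size $\delta$, under friction and weak noise, is described by
\begin{equation}\label{eq:L}
\tau\ddot q^\ve_t=\frac\ve\delta\, b\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)+c\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)-\lambda(q^\ve_t)\dot q^\ve_t+\sqrt\ve\,\sigma\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)\dot W_t .
\end{equation}
We call the It\^o equation obtained by deleting the left hand side the overdamped equation. We work in the homogenization regime $\delta/\ve\to0$ and write $\tau=m\delta^2/\ve$.

The overdamped equation satisfies a large deviations principle with a quadratic rate function $S_0$, provided $b$ is centered with respect to the invariant measure of its fast motion \cite{DS}. Hu and Spiliopoulos \cite{HS} proved a large deviations principle for \eqref{eq:L} at fixed $m>0$, with a rate function $S_m$, provided $b$ is centered with respect to the invariant measure of the hypoelliptic fast motion at that $m$. For $\sigma=\sqrt{2\beta\lambda(q)}I$ they then let $m\to0$ and obtained convergence of the invariant densities, of the cell solutions and of $S_m$. In \cite[Remark 2.6]{HS} they conjectured that these three statements hold for general $\sigma(q,r)$.

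Our first goal is to take the limits in the mass and in the noise together. Theorem \ref{T:LDP} gives the large deviations principle along any $m(\ve)\to m_*\in[0,\infty)$, with no relation imposed between the speeds of $m$, $\delta$ and $\ve$ beyond a condition on the mean velocity. It does not require exact centering. This matters because centering of the overdamped equation does not imply centering at positive mass. Inertia creates a mean velocity of order $m$, which \eqref{eq:L} amplifies by $\ve/\delta$. Hence the overdamped rate function is in general correct only for $\tau\ll\delta^3/\ve^2$, a smaller range than $\tau\ll\delta^2/\ve$. At the threshold an explicit extra drift appears (Corollary \ref{C:thr}).

Our second goal is to settle the conjecture. Its assertions on rate functions and cell problems are true, and we find the optimal orders of convergence (Theorems \ref{T:rate} and \ref{T:cell}). Its assertion on invariant densities is false. It holds for all $\sigma$ whose temperature ratio is at most $K$ if and only if $K\le2$, and it always holds if $L^2$ is replaced by $L^s$ with $s>1$ close to $1$ (Theorem \ref{T:dens}).

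Since \cite{HS}, convergence of stationary laws in the small mass limit has been proved by Monmarch\'e and Ramil \cite{MR}, in Wasserstein distance for constant $\sigma$, and by Xie and Zhang \cite{XZ}, against H\"older test functions for variable coefficients. Blassel \cite{Bl} obtained $L^2$ bounds on Poisson equations that are uniform in the friction, for equilibrium dynamics. These results do not control the densities or the gradients of the cell solutions out of equilibrium, which is what the rate function requires. Joint small mass and small noise limits without fast oscillations are treated in \cite{CF}. Expansions of the cell problem in $\sqrt m$ appear formally in \cite{PS} and, for scalar noise, in \cite{HS}. Currents driven by a periodic temperature are well known in physics; see \cite{BB}.

Our main tool is a set of pointwise bounds for the hypoelliptic Poisson equation that are uniform in $m$. They come from freezing the coefficients along the deterministic flow, a technique used at fixed mass in \cite{CMPZ} and earlier work cited there. For large deviations we follow the weak convergence approach of \cite{DE,DS,HS}. The densities are handled by a barrier and an $L^s$ energy identity, whose odd cubic term is the one responsible for the entropic anomaly of \cite{CBEA}. We do not treat $m\to\infty$, or friction that depends on the fast variable.

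Section \ref{S:main} states the results. Sections \ref{S:LLN} and \ref{S:Lap} prove the large deviations principle. Section \ref{S:rate} treats the rate function, using the results on the invariant density and the cell problem proved in Sections \ref{S:dens} and \ref{S:cell}. The uniform bounds are proved in the Appendix.

\section{Setting, assumptions and main results}\label{S:main}

The following condition is in force throughout.

\begin{condition}\label{cond}
The functions $b(q,r)$, $c(q,r)$, $\sigma(q,r)$ on $\R^d\times\T^d$ and $\lambda(q)$ on $\R^d$ are bounded and $C^1$, with bounded derivatives. The matrix $\alpha=\sigma\sigma^T$ is uniformly positive definite and $\inf\lambda>0$.
\end{condition}

In \cite{HS} the coefficients $b,c,\sigma$ are also required to be $C^2$ in $q$; boundedness is used there as well. Put $p^\ve=\sqrt m(\delta/\ve)\dot q^\ve$ and fix the initial values $q^\ve_0=q_o$, $p^\ve_0=p_o$ and a time $T$. For frozen $q$, the fast motion on $\R^d\times\T^d$ has generator
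\[
\cL^m_q=\frac1{\sqrt m}\big(p\cdot\nabla_r+b\cdot\nabla_p\big)+\frac1m\Big(-\lambda p\cdot\nabla_p+\frac12\alpha:\nabla_p^2\Big).
\]
It has a unique invariant probability measure $\mu^m_q$, whose density we write as $\rho^m$. Define the mean velocity and the cell problem by
\[
v_m(q)=\frac1\lambda\int b\,d\mu^m_q,\qquad \cL^m_q\Phi=v_m-\frac p{\sqrt m},\qquad \Gamma_m=\frac1{\sqrt m}\nabla_p\Phi .
\]
The solution $\Phi$ is constructed in Section \ref{S:LLN}. The centering condition of \cite{HS} is $v_m\equiv0$.

The overdamped fast motion has generator\footnote{The second order coefficient is printed as $\alpha/(2\lambda)$ in \cite{HS}. The two agree for $\lambda=1$, the normalization used in the proofs there.}
$\cL^0_q=\lambda^{-1}b\cdot\nabla_r+\frac12\lambda^{-2}\alpha:\nabla_r^2$, with invariant density $\rho_0(r)$. Let $M(r,\cdot)$ be the centered Gaussian density with covariance $\alpha(q,r)/(2\lambda)$. Put $\rho^0=\rho_0M$ and $\mu^0_q=\rho^0\,dp\,dr$, and define
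\[
v_0(q)=\frac1\lambda\int b\,d\mu_q^0,\qquad \cL^0_q\chi=v_0-\frac b\lambda,\qquad\Gamma_0=\frac1\lambda(I+\nabla_r\chi).
\]
For every $m\ge0$ the effective drift (called $r_m$ in \cite{HS}) and the effective diffusivity are
\[
\bar c_m(q)=\int\Gamma_mc\,d\mu^m_q,\qquad Q_m(q)=\int\Gamma_m\alpha\Gamma_m^T\,d\mu^m_q .
\]
Given a vector field $w$, set
\[
S_{m,w}(\phi)=\frac12\int_0^T\big|Q_m(\phi_t)^{-1/2}\big(\dot\phi_t-\bar c_m(\phi_t)-w(\phi_t)\big)\big|^2dt
\]
if $\phi$ is absolutely continuous with $\phi_0=q_o$, and $S_{m,w}(\phi)=\infty$ otherwise. Write $S_m=S_{m,0}$.

\begin{theorem}\label{T:LDP}
Let $\delta/\ve\to0$ and $0<m=m(\ve)\to m_*\in[0,\infty)$ as $\ve\to0$.
\begin{enumerate}
\item[(a)] Suppose that the fields $(\ve/\delta)v_m$ are uniformly bounded and converge locally uniformly to $w$. Then $q^\ve$ satisfies the large deviations principle in $C([0,T];\R^d)$ with speed $1/\ve$ and good rate function $S_{m_*,w}$.
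\item[(b)] Suppose that $(\ve/\delta)\,e\cdot v_m\to\infty$ uniformly near $q_o$ for some vector $e$. Then the laws of $q^\ve$ are not tight, so no such principle holds with a good rate function.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{HS} is the case of constant $m$ and $v_m\equiv0$. In the remaining theorems, $m_0>0$ and $C<\infty$ do not depend on $q$.

\begin{theorem}\label{T:rate}
For $0<m\le m_0$,
\[
|v_m-v_0|+|\bar c_m-\bar c_0|+|Q_m-Q_0|\le Cm .
\]
The functionals $S_m$ and $S_0$ are finite on the same paths, and there $|S_m-S_0|\le Cm(1+S_0)$. Moreover, $(v_m-v_0)/m$ converges locally uniformly to the continuous field $v_1$ given by \eqref{eq:v1}.
\end{theorem}

\begin{corollary}\label{C:thr}
Let $v_0\equiv0$, $\delta/\ve\to0$, $m\to0$ and $\tau\ve^2/\delta^3\to\kappa\in[0,\infty]$. If $\kappa<\infty$, then $q^\ve$ satisfies the large deviations principle with rate function $S_{0,\kappa v_1}$. In particular the overdamped rate function $S_0$ is valid when $\kappa=0$. If $\kappa=\infty$ and $v_1(q_o)\ne0$, the laws of $q^\ve$ are not tight.
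\end{corollary}

Since $\tau\ve^2/\delta^3=m\ve/\delta$, the corollary follows at once from the two theorems. Example \ref{E:drift} has $v_0\equiv0$ and $v_1\neq0$.

\begin{theorem}\label{T:dens}
Let $1<s\le2$ and $s'=s/(s-1)$.
\begin{enumerate}
\item[(a)] If $\alpha(q,r')\le s'\alpha(q,r)$ for all $r,r'\in\T^d$, then
\[
\|\rho^m/\rho^0-1\|_{L^s(\rho^0)}\le C\sqrt m,\qquad 0<m\le m_0,
\]
where $C$ and $m_0$ may depend on $s$.
\item[(b)] For every $K>s'$ there is a smooth example with $d=1$, $\lambda=1$, $b=0$ and $\max\alpha=K\min\alpha$ in which this norm is infinite for every $m>0$.
\end{enumerate}
\end{theorem}

Under Condition \ref{cond} the hypothesis of (a) always holds for some $s>1$. The example in (b) is centered for all $m$. For $s=2$ one may take $\alpha=6+4\cos2\pi r$.

\begin{theorem}\label{T:cell}
For $0<m\le m_0$,
\[
|\Gamma_m(p,r)-\Gamma_0(r)|\le C\sqrt m\,(1+|p|),\qquad
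\big\|\Gamma_m-\Gamma_0-\sqrt m\,\lambda^{-2}\nabla_r^2\chi\,p\big\|_{L^1(\mu^m_q)}\le Cm .
\]
\end{theorem}

The first bound gives the conjectured convergence in $L^2(\rho^0)$. The second shows that its order is exact unless $\chi$ is constant. Example \ref{E:sharp} shows that the orders in Theorems \ref{T:rate} and \ref{T:dens} are optimal too.

\section{Law of large numbers}\label{S:LLN}

Write $\eta=\sqrt m$, $\gamma=\ve/\delta$ and $\pp=(1+|p|^2)^{1/2}$. For frozen $q$, put
\[
F=\frac b{\lambda^2},\qquad a=\frac\alpha{2\lambda^3},\qquad y=r+\frac{\eta p}\lambda,\qquad D=\nabla_y .
\]
In the variables $z=(r,y)$, taken modulo the diagonal action of $\Z^d$, we have $\cL^m_q=\lambda L$ and $\cL_q^0=\lambda L_0$, where
\[
L=\frac{y-r}m\cdot\nabla_r+F(r)\cdot D+a(r):D^2,\qquad L_0=F\cdot\nabla+a:\nabla^2 .
\]
Let $P_t$ be the semigroup of $L$, and let $\|f\|_\Lip$ be the sum of the supremum norm and the Lipschitz constant. Fix $\Lambda\ge1$ such that
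\begin{equation}\label{eq:class}
m\le\Lambda,\qquad\Lambda^{-1}I\le a\le\Lambda I,\qquad\|F\|_\Lip,\ \|a\|_\Lip\le\Lambda .
\end{equation}
The next proposition is proved in the Appendix.

\begin{proposition}\label{P:unif}
Assume \eqref{eq:class}. Let $\omega=(1+|y-r|/\ell)^k$ with $k>0$ and $\eta\le\ell\le\Lambda$, and let $\|f\|_\omega=\sup|f|/\omega$. The following hold for continuous $f$, with positive constants depending only on $d,\Lambda,k$.
\begin{enumerate}
\item[(i)] There is a unique invariant probability measure $\mu$. It has full support, $\mu(\omega)\le C$, and $\|P_tf-\mu f\|_\omega\le Ce^{-c_0t}\|f\|_\omega$.
\item[(ii)] The function $U_f=\int_0^\infty(P_tf-P_tf(0))\,dt$ satisfies $\|U_f\|_\omega+\|DU_f\|_\omega\le C\|f\|_\omega$. If $\|f\|_\Lip<\infty$, then $\|\nabla_rU_f\|_\omega+\|D^2U_f\|_\omega\le C\|f\|_\Lip$ and $LU_f=\mu f-f$ almost everywhere.
\item[(iii)] Let $(F',a')$ also satisfy \eqref{eq:class}, with the same $m$, and let $\|f\|_\Lip,\|f'\|_\Lip\le\Lambda$. Then
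\[
|\mu f-\mu'f'|+\|U_f-U'_{f'}\|_\omega+\|DU_f-DU'_{f'}\|_\omega\le C\|(F-F',a-a',f-f')\|_\infty .
\]
\item[(iv)] If $F,a,f$ are smooth and $f$ has polynomial growth, then $U_f$ is smooth and $LU_f=\mu f-f$. If $U$ is smooth with polynomial growth and $LU+f$ is constant, then that constant is $\mu f$ and $U-U_f$ is constant.
\end{enumerate}
\end{proposition}

With $\Psi=U_F$, taken componentwise, $\Phi=y-r+\Psi$ solves the cell problem, and
\[
v_m=\lambda\,\mu(F),\qquad\Gamma_m=\lambda^{-1}(I+D\Psi).
\]
In the rest of this section $\omega=(1+|y-r|/\Lambda)^{1/2}$.

\begin{lemma}\label{L:coef}
For $m\le\Lambda$ we have $|\Gamma_m|\le C\omega$, and the functions $\Gamma_m(q,z)$ are uniformly equicontinuous on each set $\{|y-r|\le R\}$. The coefficients $v_m,\bar c_m,Q_m$ are bounded and continuous in $(m,q)\in(0,\Lambda]\times\R^d$, and $Q_m$ is positive definite.
\end{lemma}

\begin{proof}
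By (ii) and (iii), $D\Psi$ is locally Lipschitz in $y$ and $q$. Interpolating between the bounds on $\nabla_r\Psi$ and $D^2\Psi$ shows that it is locally $\frac12$-H\"older in $r$. Replacing $(m,F,a)$ by $(m/\theta,\theta F,\theta a)$ multiplies $L$ by $\theta$ and leaves $\mu$ and $\Psi$ unchanged. So a change of $m$ is a change of coefficients, and continuity follows from (iii) and the moment bounds in (i).

If $\xi\cdot Q_m\xi=0$, then $U=\xi\cdot(y+\Psi)$ does not depend on $y$, because $\mu$ has full support. The equation $LU=\xi\cdot\mu(F)$ then says that $(y-r)\cdot\nabla U(r)$ is constant, so $U$ is constant. Since $U(r+j,y+j)=U(r,y)+\xi\cdot j$ for $j\in\Z^d$, we get $\xi=0$.
\end{proof}

Now add the force $\sigma u_t$ to the right hand side of \eqref{eq:L}, where $u$ is progressively measurable and $\int_0^T|u|^2dt\le N$ for a constant $N$. The probability space and $u$ may depend on $\ve$. Denote the controlled process by $(q_t,p_t)$ and let $\Xi_t$ be $\Gamma_m\sigma$ evaluated along it. We write $o(1)$ for a process that tends to zero in probability, uniformly on $[0,T]$.

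\begin{theorem}\label{T:LLN}
If $\delta/\ve\to0$ and $m(\ve)\le\Lambda$, then
\begin{align}
q_t&=q_o+\int_0^t\big[\gamma v_m(q_s)+\bar c_m(q_s)+\Xi_su_s\big]ds+o(1),\label{eq:lln1}\\
\int_0^t\Xi_s\Xi_s^T\,ds&=\int_0^tQ_m(q_s)\,ds+o(1).\label{eq:lln2}
\end{align}
\end{theorem}

\begin{proof}
Part 1. [A priori bounds]. We have
\[
dp=\tau^{-1}\big(-\lambda p+\eta b+\eta\gamma^{-1}(c+\sigma u)\big)dt+\tau^{-1/2}\sigma\,dW .
\]
Write $p=p'+p''$, where $\tau\dot p''=-\lambda p''+\eta\gamma^{-1}\sigma u$ and $p''_0=0$. It\^o's formula gives $\sup_t\E|p_t'|^4\le C$. Young's convolution inequality gives $\|p''\|_{L^2(0,T)}\le C$ and $\sup|p''|\le C\eta\gamma^{-1}\tau^{-1/2}=C\ve^{-1/2}$. Therefore
\begin{equation}\label{eq:mom}
\E\int_0^T\pp^2dt\le C,\qquad\E\int_0^T\pp^3dt\le C\ve^{-1/2}.
\end{equation}
Let $Y=q+\tau\dot q/\lambda(q)$. Then $Z=(q/\delta,Y/\delta)$ is the fast variable $(r,y)$, and $|Y-q|\le C\delta|p|$. By variation of constants, and an integration by parts in the noise term,
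\[
\tau|\dot q_t|\le C(\delta+\sqrt\tau)+2\sqrt\ve\,\sup_{s\le T}\Big|\int_0^s\sigma\,dW\Big| .
\]
Hence $Y-q=o(1)$. Since $\tau|\dot q|^2=\ve|p|^2$,
\begin{equation}\label{eq:Y}
dY=\gamma\lambda F\,dt+\lambda^{-1}(c+\sigma u)\,dt+\sqrt\ve\,\lambda^{-1}\sigma\,dW+O(\ve|p|^2)\,dt .
\end{equation}

Part 2. [The corrector identity]. Let $f(q,z)$ have $\|f\|_\Lip$ bounded uniformly in $\ve$. Let $L_q$, $\mu_q$ and $U_f$ refer to the data frozen at $q$. We claim that
\begin{equation}\label{eq:key}
\gamma\int_0^t\lambda\,(f-\mu_{q_s}f)\,ds=\int_0^t\lambda^{-1}DU_f\cdot(c+\sigma u)\,ds+o(1),
\end{equation}
with the integrands evaluated at $(q_s,Z_s)$.

For $j\in\Z^d$, let $U^j$ be the smooth solution given by Proposition \ref{P:unif} for the data $(F,a,f)$ frozen at $q=\delta j$ and mollified in $z$ at scale $\delta$. Choose $\varkappa\in C_c^\infty(\R^d)$ with $\sum_j\varkappa(\cdot-j)=1$, and put
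\[
\tilde U(Y,z)=\sum_j\varkappa(Y/\delta-j)\,U^j(z).
\]
By (iii), neighbouring $U^j$, and also neighbouring $DU^j$, differ by at most $C\delta\omega$. So
\[
|\tilde U|+|D\tilde U|+|\nabla_Y\tilde U|+|\nabla_YD\tilde U|+\delta|\nabla_Y^2\tilde U|\le C\omega .
\]
The indices that contribute at time $t$ satisfy $|\delta j-q_t|\le C\delta\langle p_t\rangle$. By (ii) and (iii), along the path,
\[
|L_q\tilde U+f-\mu_qf|+|D\tilde U-DU_f|\le C\delta\pp\,\omega .
\]
It\^o's formula, \eqref{eq:Y} and $\omega\le C\pp^{1/2}$ now give
\[
d\big[\delta\tilde U(Y,Z)\big]=\big[-\gamma\lambda(f-\mu_qf)+\lambda^{-1}DU_f\cdot(c+\sigma u)+O\big(\ve\pp^3+\delta\pp^{3/2}|u|\big)\big]dt+O(\sqrt\ve\,\omega)\,dW .
\]
The error terms integrate to $o(1)$ by \eqref{eq:mom}, the Cauchy--Schwarz and Doob inequalities, and $\delta\ll\ve$. Also $\delta|\tilde U|\le C(\delta+\sqrt{\delta|Y-q|})=o(1)$. This proves \eqref{eq:key}.

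Part 3. [Averaging]. The right hand side of \eqref{eq:key} is bounded in probability. Taking $f=G/\lambda$ and dividing by $\gamma\to\infty$, we obtain
\begin{equation}\label{eq:avg}
\int_0^t\big(G(q_s,Z_s)-\mu_{q_s}G\big)ds=o(1)
\end{equation}
whenever $\|G\|_\Lip$ is bounded uniformly in $\ve$. Let $G$ be $\Gamma_mc$ or $\Gamma_m\alpha\Gamma_m^T$. By Lemma \ref{L:coef}, truncation and mollification give, for each $\theta>0$, a function $G'$ with $\|G'\|_\Lip\le C_\theta$ and $|G-G'|\le\theta(1+|y-r|^2)$. By \eqref{eq:mom} and (i), relation \eqref{eq:avg} therefore holds for these $G$ too. This gives \eqref{eq:lln2}. Finally, insert \eqref{eq:key} with $f=F$ into \eqref{eq:Y} and use \eqref{eq:avg} with $G=\Gamma_mc$. This gives \eqref{eq:lln1}.
\end{proof}

\section{Laplace principle}\label{S:Lap}

We now prove Theorem \ref{T:LDP}. For (b), take $u=0$ in \eqref{eq:lln1}. For every $t>0$, the process leaves a fixed ball around $q_o$ before time $t$ with probability tending to one. So no subsequence is tight.

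For (a), write $Q=Q_{m_*}$, $\beta=\bar c_{m_*}+w$ and $S=S_{m_*,w}$. By Lemma \ref{L:coef} if $m_*>0$, and by Theorem \ref{T:rate} if $m_*=0$, we have $Q_m\to Q$ and $\gamma v_m+\bar c_m\to\beta$ boundedly and locally uniformly. (The proof of Theorem \ref{T:rate} does not use the present section.) The limits are continuous and $Q$ is positive definite. For $\phi_0=q_o$,
\begin{equation}\label{eq:dual}
S(\phi)=\sup_\theta\Big\{\int_0^T\theta_t\cdot\big(d\phi_t-\beta(\phi_t)dt\big)-\frac12\int_0^T\theta_t\cdot Q(\phi_t)\theta_t\,dt\Big\},
\end{equation}
where $\theta$ runs over a countable dense family of step functions. Thus $S$ is lower semicontinuous. Its level sets are bounded in $H^1$, hence compact. By \cite{DE} it suffices to show that, for bounded continuous $h$,
\[
I_\ve:=-\ve\log\E\,e^{-h(q^\ve)/\ve}\longrightarrow\inf(S+h).
\]
By \eqref{eq:lln2}, $\int_s^t|\Xi|^2\le C(t-s)+o(1)$. Together with \eqref{eq:lln1} and the Cauchy--Schwarz inequality, this shows that the controlled paths are tight for each $N$.

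\medskip
Part 1. [Lower bound]. The representation of \cite{BD} states that $I_\ve=\inf_u\E[\frac12\int_0^T|u|^2dt+h(q)]$. At the price of an arbitrarily small error, uniform in $\ve$, one may restrict to $\int_0^T|u|^2dt\le N$ \cite[Theorem 3.17]{BuD}. Take nearly optimal controls, and a subsequence along which $(q,\frac12\int|u|^2)$ converges in law to $(\bar q,K)$. For a step function $\theta$,
\[
\frac12\int_0^T|u|^2dt\ge\int_0^T\theta\cdot\Xi u\,dt-\frac12\int_0^T|\Xi^T\theta|^2dt .
\]
By Theorem \ref{T:LLN} and \eqref{eq:dual}, $K\ge S(\bar q)$ almost surely. Hence $\liminf I_\ve\ge\inf(S+h)$.

\medskip
Part 2. [Upper bound]. The functional $S$ is continuous on $H^1$ paths starting at $q_o$, so it suffices to prove $\limsup I_\ve\le S(\phi)+h(\phi)$ for such $\phi\in C^1$. Let $\vartheta(t,x)$ be continuous, compactly supported, and equal to $Q(x)^{-1}(\dot\phi_t-\beta(x))$ when $|x-\phi_t|\le1$. Use the feedback $u_t=\Xi_t^T\vartheta(t,q_t)$, switched off when $\int|u|^2$ reaches $N$. Girsanov's theorem produces a weak solution of the controlled equation, and Jensen's inequality gives $I_\ve\le\E[\frac12\int|u|^2+h(q)]$ for it.

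By \eqref{eq:lln2}, if $N$ is large then the control is switched off with probability tending to zero. By tightness, $\vartheta(t,q_t)$ can be approximated uniformly by step functions with a fixed number of steps. Theorem \ref{T:LLN} then shows that every limit path solves $\dot x=\beta(x)+Q(x)\vartheta(t,x)$ with $x_0=q_o$, and that the limiting cost is $\frac12\int\vartheta\cdot Q\vartheta\,dt$. The only solution is $x=\phi$, and its cost is $S(\phi)$. \qed

\section{Small mass limit of the action functional}\label{S:rate}

In Sections \ref{S:rate}--\ref{S:cell} the variable $q$ is frozen and we rename $p/\lambda$ as $p$. Then $y=r+\eta p$, $D=\eta^{-1}\nabla_p$, the Gaussian $M(r,\cdot)$ has covariance $a(r)$, and
\[
L=m^{-1}A+\eta^{-1}(p\cdot\nabla_r+F\cdot\nabla_p),\qquad A=-p\cdot\nabla_p+a:\nabla_p^2 .
\]
For $f$ on $\T^d$ let $\bar f=\int f\rho_0$, and let $\chi_f$ be the mean zero solution of $L_0\chi_f=\bar f-f$. Thus $\chi=\chi_F$. Elliptic theory \cite[Chapters 8 and 9]{GT} gives
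\begin{equation}\label{eq:ell}
C^{-1}\le\rho_0\le C,\qquad\|\chi_f\|_{W^{2+j,k}}\le C_k\|f\|_{W^{j,k}}\quad(j=0,1,\ \ 1<k<\infty).
\end{equation}
Moreover $\rho_0\in W^{1,k}$ and $\chi_f\in W^{3,k}$ depend continuously on $(F,a,f)\in C^1$.

We prove all estimates for smooth data, with constants that depend only on $d$, $\Lambda$ and the exponents. They pass to the general case by mollification. Indeed, by Proposition \ref{P:unif} the measures $\mu$ converge weakly with bounded moments and $D\Psi$ converges locally uniformly, while $\chi$ converges in $C^2$. Mollification preserves the hypothesis of Theorem \ref{T:dens}(a), and the conclusion of that theorem passes to the limit by duality with $C_c$.

Direct calculation gives
\begin{equation}\label{eq:exp}
\begin{aligned}
&LX_f=\bar f-f+\eta H_f,\qquad\text{where}\\
&X_f=\chi_f+\eta\,p\cdot\nabla\chi_f+\tfrac m2\nabla^2\chi_f[p,p],\qquad H_f=\tfrac12\nabla^3\chi_f[p,p,p]+\nabla^2\chi_f[F,p].
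\end{aligned}
\end{equation}
Let $J=F\rho_0-\dv(a\rho_0)$ be the overdamped probability current. Summing over repeated indices, define
\begin{equation}\label{eq:v1}
\Theta(f)=\int_{\T^d}\Big[\tfrac12\big(3a_{ij}J_k-\rho_0a_{kl}\partial_la_{ij}\big)\partial_{ijk}\chi_f+F_iJ_j\,\partial_{ij}\chi_f\Big]dr,\qquad v_1=\lambda\,\Theta(F).
\end{equation}

Fix $s\in(1,2)$ with $s'\ge\Lambda^2$, so that Theorem \ref{T:dens}(a) applies. Let $n,n_i,n_{ij},\dots$ be the moments of $\rho^m(\cdot,r)$ in $p$. By H\"older's inequality they differ from those of $\rho^0$ by $O(\eta)$ in $L^s(\T^d)$. In particular,
\begin{equation}\label{eq:odd}
\|n_i\|_{L^s}+\|n_{ijk}\|_{L^s}\le C\eta .
\end{equation}

\begin{lemma}\label{L:avg}
For $f$ on $\T^d$ and $m\le m_0$ we have $|\mu f-\bar f|\le Cm\|f\|_\Lip$. If $m\to0$ while $(F,a,f)$ converge in $C^1$, then $m^{-1}(\mu f-\bar f)$ converges to $\Theta(f)$, computed for the limiting data.
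\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\mu f-\bar f=\eta\,\mu(H_f)$. The first claim follows from \eqref{eq:odd} and \eqref{eq:ell}. For the second we may assume the data are smooth for each $m$, since a perturbation of size $m^2$ changes $\mu f$ and $\bar f$ by $O(m^2)$. Testing the stationary equation against $\psi(r)p_i$ and $\psi(r)p_ip_jp_k$ gives
\[
\frac{n_i}\eta=F_in-\partial_ln_{il},\qquad\frac{3n_{ijk}}\eta=\sum_{\rm cyc}\Big(2a_{ij}\frac{n_k}\eta+F_kn_{ij}\Big)-\partial_ln_{ijkl},
\]
where the sum is over cyclic permutations of $i,j,k$. We know that $n\to\rho_0$, $n_{ij}\to\rho_0a_{ij}$ and $n_{ijkl}\to\rho_0\sum_{\rm cyc}a_{ij}a_{kl}$ in $L^s$. With \eqref{eq:odd} this gives the weak $L^s$ limits
\begin{equation}\label{eq:third}
\frac{n_i}\eta\rightharpoonup J_i,\qquad\frac{3n_{ijk}}\eta\rightharpoonup\sum_{\rm cyc}\big(3a_{ij}J_k-\rho_0a_{kl}\partial_la_{ij}\big).
\end{equation}
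The coefficients of $H_f$ converge strongly in $L^{s'}$, so $\eta^{-1}\mu(H_f)\to\Theta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
The claims on $v_m=\lambda\mu(F)$ follow from Lemma \ref{L:avg}, because $q\mapsto(F,a)$ is continuous into $C^1(\T^d)$. Let $\Delta=\Gamma_m-\Gamma_0$. By Theorem \ref{T:cell} and \eqref{eq:odd}, we have $\mu(|\Delta|^2)\le Cm$, and $|\mu(\Delta\psi)|\le Cm\|\psi\|_\infty$ for every function $\psi(r)$. Hence
\[
\bar c_m=\mu(\Gamma_0c)+O(m),\qquad Q_m=\mu(\Gamma_0\alpha\Gamma_0^T)+O(m).
\]
The integrands are Lipschitz functions of $r$ by \eqref{eq:ell}, so Lemma \ref{L:avg} gives the bounds on $\bar c_m-\bar c_0$ and $Q_m-Q_0$. Next,
\[
\xi\cdot Q_0\xi\ge C^{-1}\int_{\T^d}|\xi+\nabla(\xi\cdot\chi)|^2dr\ge C^{-1}|\xi|^2 .
\]
So $Q_m^{-1}=Q_0^{-1}+O(m)$, and the integrands of $S_m$ and $S_0$ differ by at most $Cm(1+|\dot\phi-\bar c_0|^2)$.
\end{proof}

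In the following examples $d=1$, $\lambda=1$ and the coefficients do not depend on $q$, so $F=b$ and $\alpha=2a$.

\begin{example}\label{E:drift}
Let $a=2+\cos2\pi r$, $\psi=(2\pi)^{-1}\sin2\pi r$ and $b=a\psi'$. Then $\rho_0=Z_1e^\psi/a$, $J=0$, $v_0=0$ and $1+\chi'=Z_2e^{-\psi}$, with constants $Z_1,Z_2>0$. Therefore
\[
v_1=-\frac{Z_1Z_2}2\int_0^1a'\big(\psi'^2-\psi''\big)dr=\pi^2Z_1Z_2>0 .
\]
The overdamped equation is centered, but $v_m\ne0$ for all small $m>0$.
\end{example}

\begin{example}\label{E:sharp}
Let $b=c=0$ and let $a$ be smooth and not constant. Then $v_m=0$ for all $m$, $\Psi=0$ and $Q_m=\mu(2a)$. With $a_*=(\int1/a)^{-1}$ we have $\rho_0=a_*/a$, $J=0$ and $\chi_{2a}'''=-2a_*a'/a^2$. Hence
\[
Q_m=Q_0+m\,a_*^2\int_0^1(a'/a)^2dr+o(m).
\]
So $S_m(\phi)-S_0(\phi)$ has exact order $m$ for every nonconstant $\phi$ of finite action. By \eqref{eq:third}, $n_{111}/\eta\rightharpoonup-a_*a'\ne0$. Thus the norm in Theorem \ref{T:dens}(a) is at least $C^{-1}\sqrt m$ for small $m$.
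\end{example}

\section{$L^s$ convergence of the invariant density}\label{S:dens}

This section proves Theorem \ref{T:dens}. The density $\rho=\rho^m$ solves $L^*\rho=0$, where $L^*$ is the adjoint with respect to Lebesgue measure. It is smooth by H\"ormander's theorem and positive by the strong maximum principle \cite{Bony}. For a smooth $B>0$, $h=\rho/B$ and $\beta\in C^2(0,\infty)$, the chain rule gives
\begin{equation}\label{eq:chain}
L^*\big(B\beta(h)\big)=m^{-1}B\beta''(h)\,a\nabla_ph\cdot\nabla_ph+\big(\beta(h)-h\beta'(h)\big)L^*B .
\end{equation}
Let $\zeta_R(p)=\zeta_1(p/R)$ be a smooth radially decreasing cutoff, equal to $1$ for $|p|\le R$ and to $0$ for $|p|\ge2R$. For fixed $m$ we have $|L\zeta_R|\le C_m\mathbf 1_{|p|\ge R}$. Hence
\begin{equation}\label{eq:cut}
\lim_{R\to\infty}\int\zeta_R\,L^*\psi\,dp\,dr=0\qquad\text{for }\psi\in C^2\cap L^1 .
\end{equation}
Put $g=\rho/M$, and let $\|\cdot\|_k$ be the $L^k$ norm for the probability measure $\nu=M\,dp\,dr$. In the next two lemmas we assume the hypothesis of part (a) and take $m$ small.

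\begin{lemma}\label{L:tail}
We have $g^sM\le C\eta^{-ds}e^{-|p|}$.
\end{lemma}

\begin{proof}
Fix $r_0$ and put $\Sigma=s'a(r_0)$, so that $a\le\Sigma$ everywhere. Choose a smooth $\zeta(r)\in[0,1]$ with $\zeta(r_0)=1$ and $|\nabla\zeta|\le C$, supported where $a\le\frac32a(r_0)$. Since $s'\ge2$, we have $\Sigma-a\ge\frac12a(r_0)$ on this support. Let
\[
B=e^{-\varphi},\qquad\varphi=\tfrac12p\cdot\Sigma^{-1}p+(2\zeta(r)-1)\pp .
\]
Then
\begin{align*}
\frac{mL^*B}B&=d-p\cdot\nabla_p\varphi+a\nabla_p\varphi\cdot\nabla_p\varphi-a:\nabla_p^2\varphi+\eta\,(p\cdot\nabla_r\varphi+F\cdot\nabla_p\varphi)\\
&=-(\Sigma-a)\nabla_p\varphi\cdot\nabla_p\varphi+(2\zeta-1)|p|+2\eta\pp\,p\cdot\nabla\zeta+O(1+\eta|p|).
\end{align*}
Off the support of $\zeta$ this is at most $-|p|+C(1+\eta|p|)$. On the support it is at most $-(C^{-1}-C\eta)|p|^2+C\pp$. So for small $\eta$ we have $L^*B<0$ when $|p|\ge R_0$, with $R_0$ independent of $\eta$ and $r_0$.

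Let $h_*=\max_{|p|\le R_0}\rho/B$. In \eqref{eq:chain} take $\beta$ convex, of linear growth, zero on $[0,h_*]$, and with $h\beta'>\beta$ for $h>h_*$. The right hand side is nonnegative, and it is positive wherever $h>h_*$. By \eqref{eq:cut}, $h\le h_*$ everywhere. Thus $\rho\le C\rho_*B$, where $\rho_*=\max_{|p|\le R_0}\rho$.

To bound $\rho_*$, put $f(t,x,p)=e^{-d\cdot t}\rho(p,\eta x)$, where $d$ is the dimension. It solves
\[
\partial_tf+p\cdot\nabla_xf=\dv_p(a\nabla_pf)+(p-\eta F)\cdot\nabla_pf .
\]
For such equations, with uniformly elliptic $a$ and a bounded first order coefficient, the supremum of a nonnegative solution on a kinetic cylinder is bounded by a constant times its $L^2$ norm on a larger one \cite{GIMV}. Since $\int\rho=1$ and $\rho\le C\rho_*$, this gives $\rho_*\le C\eta^{-d/2}\rho_*^{1/2}$, that is, $\rho_*\le C\eta^{-d}$.

At $r=r_0$ we have obtained $\rho\le C\eta^{-d}\exp\big(-\frac1{2s'}p\cdot a(r_0)^{-1}p-|p|\big)$. As $g^sM=\rho^sM^{1-s}$ and $s/s'=s-1$, the Gaussian factors cancel. The point $r_0$ was arbitrary.
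\end{proof}

\begin{lemma}\label{L:energy}
The function $G=g^{s/2}$ satisfies $\|\nabla_pG\|_2\le C\eta\|G\|_2$.
\end{lemma}

\begin{proof}
We have $L^*M=\eta^{-1}H_0M$, where $H_0=-(p\cdot\nabla_r+F\cdot\nabla_p)\log M$ is an odd cubic polynomial in $p$ with bounded coefficients. Use \eqref{eq:chain} with $B=M$ and $\beta(h)=h^s$. By Lemma \ref{L:tail} and \eqref{eq:cut},
\[
\frac4s\int a\nabla_pG\cdot\nabla_pG\,d\nu=\eta\int G^2H_0\,d\nu .
\]
Write $G=\bar G(r)+\tilde G$ with $\bar G=\int GM\,dp$. The Gaussian Poincar\'e inequality and integration by parts give
\[
\|\pp\tilde G\|_2\le C(\|\tilde G\|_2+\|\nabla_pG\|_2)\le C\|\nabla_pG\|_2 .
\]
Split the integral of $G^2H_0$ at $|p|=\eta^{-1/2}$. The outer part is at most $C\eta$ by Lemma \ref{L:tail}. In the inner part, $\bar G^2H_0$ integrates to zero by parity. The remaining terms are at most $C\|G\|_2\|\tilde G\|_2+C\eta^{-1/2}\|\pp\tilde G\|_2^2$. Therefore
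\[
\|\nabla_pG\|_2^2\le C\eta\|G\|_2\|\nabla_pG\|_2+C\eta^{1/2}\|\nabla_pG\|_2^2+C\eta^2 .
\]
Since $\|G\|_2^2=\|g\|_s^s\ge1$, the claim follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dens}(a)]
The marginal $n(r)=\int\rho\,dp$ is the conditional expectation of $g$ given $r$ under $\nu$. By H\"older's inequality and Lemma \ref{L:energy},
\begin{equation}\label{eq:gn}
\|g-n\|_s\le2\|G^{2/s}-\bar G^{2/s}\|_s\le C\|\tilde G\|_2\|G\|_2^{2/s-1}\le C\eta\|g\|_s .
\end{equation}
For smooth $f(r)$ we have $L(\chi_f+\eta p\cdot\nabla\chi_f)=\bar f-f+\nabla^2\chi_f:(p\otimes p-a)$. The last term has mean zero under $M(r,\cdot)$, so
\[
\int f(n-\rho_0)\,dr=\int\nabla^2\chi_f:(p\otimes p-a)\,(g-n)\,d\nu\le C\|f\|_{s'}\|g-n\|_s
\]
by \eqref{eq:ell}. Thus $\|n-\rho_0\|_s\le C\|g-n\|_s$, and \eqref{eq:gn} gives $\|g-\rho_0\|_s\le C\eta(1+\|g-\rho_0\|_s)$. This norm is finite by Lemma \ref{L:tail}, so it is at most $C\eta$ for small $\eta$. Since $\rho_0$ is bounded above and below, the theorem follows.
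\end{proof}

We record a consequence for Section \ref{S:cell}. By Jensen's inequality,
\begin{equation}\label{eq:fisher}
\|\nabla_p\log g\|_{L^{2/s}(\mu)}^2=\Big(\int\big(|\nabla_p\log g|^2g^s\big)^{1/s}d\nu\Big)^{s}\le\frac4{s^2}\|\nabla_pG\|_2^2\le Cm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:dens}(b)]
The idea is that a fast particle feels the average temperature, even at the coldest point. Choose a smooth $a$ with $\min a=1$, $\max a=K$ and $a_{\rm av}:=\int_0^1a\,dr>s'$. Choose an open interval $I$ and numbers such that
\[
1/a_{\rm av}<\theta_1<\theta_2<\theta_3<1/(s'\sup\nolimits_Ia).
\]
Fix $m>0$ and suppose that $\rho/\rho^0\in L^s(\rho^0)$. By H\"older's inequality, $\mu(\mathbf 1_Ie^{\theta_3p^2/2})<\infty$. For a smooth periodic $k$, the function $V=\exp(\theta p^2/2+pk(r)/\eta)$ satisfies
\begin{equation}\label{eq:V}
mLV/V=(k'-\theta+a\theta^2)p^2+O(1+|p|).
\end{equation}

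First take $\theta=\theta_2$ and $k'\le-1-K\theta_2^2$ outside $I$, and call the resulting function $V_2$. Then
\[
LV_2\le-V_2+C\big(1+\mathbf 1_Ie^{\theta_3p^2/2}\big).
\]
Let $\beta_j$ be smooth, concave and eventually constant, with $0\le\beta_j'\uparrow1$. We have $0=\mu(L\beta_j(V_2))\le\mu(\beta_j'(V_2)LV_2)$. Letting $j\to\infty$ gives $\mu(V_2)<\infty$.

Next take $\theta=\theta_1$ and $k'=\theta_1^2(a_{\rm av}-a)$, and call the function $V_1$. Then $V_1\le CV_2$ is integrable. The coefficient of $p^2$ in \eqref{eq:V} is $\theta_1(\theta_1a_{\rm av}-1)>0$, so $LV_1>0$ on $\{V_1>h_*\}$ for some $h_*$. Let $\beta$ be smooth and convex, zero on $[0,h_*]$ and strictly increasing afterwards, with linear growth. Then $L\beta(V_1)\ge0$, with strict inequality on a nonempty open set. On the other hand $\mu(L(\zeta_R\beta(V_1)))=0$, and the terms in which a derivative falls on $\zeta_R$ are $O(V_1\mathbf 1_{|p|\ge R})$. Letting $R\to\infty$ gives $\mu(L\beta(V_1))=0$. This contradicts the full support of $\mu$.
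\end{proof}

\section{Small mass expansion of the cell problem}\label{S:cell}

This section proves Theorem \ref{T:cell}. We argue for each component of $\Psi$, and $s\in(1,2)$ is as in Section \ref{S:rate}.

For the pointwise bound, regard $\chi(y)$ as a function of $(r,y)$. Then $L[\chi(y)]=\bar F-F(r)+e$, where
\[
e=(I+\nabla\chi(y))(F(r)-F(y))+(a(r)-a(y)):\nabla^2\chi(y),\qquad|e|\le C\eta|p| .
\]
By Proposition \ref{P:unif}(iv), $\Psi-\chi(y)-U_e$ is constant. Part (ii) with $\omega=1+|p|$ gives $|D\Psi-\nabla\chi(y)|\le C\eta\pp$. Since $|\nabla\chi(y)-\nabla\chi(r)|\le C\eta|p|$, the first claim follows. The second claim needs one more estimate.

\begin{lemma}\label{L:L1}
For $k>1$ and smooth $f$ of polynomial growth, $\|DU_f\|_{L^1(\mu)}\le C_k\|f\|_{L^k(\mu)}$.
\end{lemma}

\begin{proof}
Fix $k_0\in(1,k)$. The operator $P_t-\mu$ has norm at most $2$ on $L^{k_0}(\mu)$. By Proposition \ref{P:unif}(i) its norm from $L^\infty(\mu)$ to $L^1(\mu)$ is at most $Ce^{-c_0t}$. By Riesz--Thorin interpolation its norm from $L^k(\mu)$ to $L^{k_1}(\mu)$ decays exponentially, where $1/k_1=1-(k_0-1)/k$, so that $1<k_1<k$. Hence $U=U_f-\mu U_f$ satisfies $\|U\|_{L^{k_1}(\mu)}\le C\|f\|_{L^k(\mu)}$. For the stationary process $Z$ with generator $L$,
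\[
\int_0^1DU(Z_t)\cdot\sqrt{2a}\,dW_t=U(Z_1)-U(Z_0)+\int_0^1(f-\mu f)(Z_t)\,dt .
\]
The right hand side has $L^{k_1}$ norm at most $C\|f\|_{L^k(\mu)}$. The Burkholder--Davis--Gundy and Doob inequalities give
\[
\|DU\|_{L^1(\mu)}\le\E\Big(\int_0^1|DU(Z_t)|^2dt\Big)^{1/2}\le C\|f\|_{L^k(\mu)} .\qedhere
\]
\end{proof}

Write $H=H_F$. By \eqref{eq:exp} and Proposition \ref{P:unif}(iv), $\Psi-X_F-\eta U_H$ is constant. Also $DX_F=\nabla\chi+\eta\nabla^2\chi\,p$. It remains to prove that
\begin{equation}\label{eq:goal}
\|DU_H\|_{L^1(\mu)}\le C\eta .
\end{equation}
The operator $A=M^{-1}\dv_p(Ma\nabla_p\,\cdot\,)$ is invertible on odd polynomials of degree at most three. So
\[
HM=-\dv_p(\cH M),\qquad\cH=-a\nabla_pA^{-1}H,\qquad|\cH|\le C(1+|\nabla^3\chi(r)|)\pp^2 .
\]
By \eqref{eq:ell} and the bound $\|g\|_s\le C$, every $L^k(\mu)$ norm of $\cH$ with $k<\infty$ is bounded. Split $H=H_1+H_2$, where
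\[
H_1=-\rho^{-1}\dv_p(\zeta_R\cH\rho),\qquad H_2=(1-\zeta_R)H+\nabla\zeta_R\cdot\cH+\zeta_R\cH\cdot\nabla_p\log g .
\]
The function $H_1$ is smooth and compactly supported, and $\mu H_1=0$. From $\mu(L(U_{H_1}^2))=0$ we get
\[
\mu(aDU_{H_1}\cdot DU_{H_1})=\mu(U_{H_1}H_1)=\eta\,\mu(\zeta_R\cH\cdot DU_{H_1}),
\]
and so $\|DU_{H_1}\|_{L^2(\mu)}\le C\eta$. Now fix $k\in(1,2/s)$. By \eqref{eq:fisher} and H\"older's inequality, $\|H_2\|_{L^k(\mu)}\le C\eta$ once $R$ is large. Lemma \ref{L:L1} gives $\|DU_{H_2}\|_{L^1(\mu)}\le C\eta$. This proves \eqref{eq:goal}, and with it Theorem \ref{T:cell}. \qed

\appendix

\section{Bounds on the hypoelliptic cell problem, uniform in the mass}

We prove Proposition \ref{P:unif}. Until Step 5, $F$ and $a$ are smooth. The process $Z=(r,y)$ solves $m\,dr=(y-r)\,dt$ and $dy=F(r)\,dt+\sqrt{2a(r)}\,dW$. Therefore
\[
y_t-r_t=e^{-t/m}(y_0-r_0)+\int_0^te^{-(t-s)/m}dy_s .
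\]
The last integral has $L^j$ norm at most $C_j\eta$, so
\begin{equation}\label{eq:lyap}
\|\omega(Z_t)\|_{L^j}\le C_j\big(1+e^{-kt/m}\omega(Z_0)\big).
\end{equation}
In Steps 1 and 2 we allow $k=0$.

\medskip
\emph{Step 1. The frozen process.} Fix $z_0=(r_0,y_0)$ and put $\bar r_t=y_0+e^{-t/m}(r_0-y_0)$. Let $\hat Z^z=(\hat r,\hat y)$ be the Gaussian process started at $z$ whose coefficients are $F(\bar r_t)$ and $a(\bar r_t)$, and let $\hat L_t$ be its generator. It also satisfies \eqref{eq:lyap}. For $z=z_0$ and $t\le1$,
\begin{equation}\label{eq:dev}
\|\hat y_t-y_0\|_{L^4}\le C\sqrt t,\qquad\|\hat r_t-\bar r_t\|_{L^4}\le C\sqrt t\,\min(1,t/m).
\end{equation}
We claim that at $z=z_0$, for $\psi$ of polynomial growth and $j=1,2$,
\begin{equation}\label{eq:CM}
|D^j\E\psi(\hat Z^z_t)|\le Ct^{-j/2}\|\psi(\hat Z_t^{z_0})\|_{L^2},\qquad
|\nabla_r\E\psi(\hat Z^z_t)|\le Ct^{-1/2}\Big(1+\frac mt\Big)\|\psi(\hat Z_t^{z_0})\|_{L^2}.
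\end{equation}
Let $x(s)$ be a smooth path that vanishes near $s=t$, and put $e=(x,x+m\dot x)(0)$. Adding $(x,x+m\dot x)$ to $\hat Z^{z_0}$ gives a process that starts at $z_0+e$, has the additional drift $\dot x+m\ddot x$ in $y$, and equals $\hat Z^{z_0}_t$ at time $t$. By the Cameron--Martin theorem,
\[
\E\psi(\hat Z^{z_0+e}_t)=\E\Big[\psi(\hat Z^{z_0}_t)\,e^{-\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2ds}\Big],\qquad\theta=(2a(\bar r_s))^{-1/2}(\dot x+m\ddot x).
\]
Let $\varphi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For $e=(0,\xi)$ take $x=\xi(1-e^{-s/m})\varphi(s/t)$. Then
\[
\dot x+m\ddot x=\xi\big[t^{-1}(1+e^{-s/m})\varphi'(s/t)+mt^{-2}(1-e^{-s/m})\varphi''(s/t)\big].
\]
Since $m(1-e^{-s/m})\le t$, we get $|\theta|\le C|\xi|/t$ for every $m$. For $e=(\xi,0)$ take $x=\xi e^{-s/m}\varphi(s/t)$, which gives $|\theta|\le C|\xi|t^{-1}(1+m/t)$. Differentiating in $\xi$ at $0$ proves \eqref{eq:CM}.

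\medskip
\emph{Step 2. Smoothing.} Let $f\in C_b^\infty$ and $f_t=P_tf$. The derivatives of $f_t$ are bounded, locally uniformly in $t$, so $N(t)=\|Df_t\|_\omega+\|D^2f_t\|_\omega$ is locally bounded. For $0<h\le t\le1$, It\^o's formula gives
\begin{equation}\label{eq:duh}
f_t(z)=\E f_{t-h}(\hat Z^z_h)+\int_0^h\E\big[(L-\hat L_s)f_{t-s}\big](\hat Z_s^z)\,ds .
\end{equation}
By \eqref{eq:lyap} and \eqref{eq:dev}, at $z=z_0$ the random variable under the integral has $L^2$ norm at most
\[
C\sqrt s\,\min(1,s/m)\,N(t-s)\,\omega(z_0).
\]
Take $h=t/2$, differentiate \eqref{eq:duh} at $z_0$ and use \eqref{eq:CM}. As $z_0$ is arbitrary,
\[
N(t)\le Ct^{-1}\|f\|_\omega+C\int_0^{t/2}s^{-1/2}N(t-s)\,ds .
\]
For a small $t_0$ that depends only on $d,\Lambda,k$, the last term can be absorbed in $\sup_{t\le t_0}tN(t)$. Hence $N(t)\le Ct^{-1}\|f\|_\omega$ for $t\le t_0$. Insert this in \eqref{eq:duh} again, and note that $(1+m/s)\min(1,s/m)\le2$. We obtain
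\begin{equation}\label{eq:sm1}
\|Df_t\|_\omega\le Ct^{-1/2}\|f\|_\omega\quad(t\le t_0),\qquad\|\nabla_rf_{t_0}\|_\omega+\|D^2f_{t_0}\|_\omega\le C\|f\|_\omega .
\end{equation}

Next take $k=0$ and $h=t$, and subtract the constant $f(\bar r_t,y_0)$ in the first term of \eqref{eq:duh} before differentiating. By \eqref{eq:dev},
\[
N(t)\le Ct^{-1/2}\|f\|_\Lip+C\int_0^ts^{-1/2}N(t-s)\,ds .
\]
The same absorption, after decreasing $t_0$, gives the first bound in
\begin{equation}\label{eq:sm2}
\|D^2f_t\|_\infty\le Ct^{-1/2}\|f\|_\Lip,\qquad\|\nabla_rf_t\|_\infty\le C\|f\|_\Lip\qquad(t\le t_0).
\end{equation}
The second follows from Gronwall's inequality for two solutions driven by the same noise, because $|r_t-r'_t|\le|r_0-r_0'|+\sup_{s\le t}|y_s-y'_s|$. By approximation, \eqref{eq:sm1} and \eqref{eq:sm2} extend to all continuous $f$ for which their right hand sides are finite.

\medskip
\emph{Step 3. Ergodicity.} We use Harris' theorem in the following form \cite{HM,HMS}. Suppose that a Markov kernel $P$ satisfies $P\omega\le\frac12\omega+K$, and that $\|P(z,\cdot)-P(z',\cdot)\|_{TV}\le2-\theta$ whenever $\omega(z),\omega(z')\le8K$. Then $P$ has a unique invariant probability measure, and its powers converge geometrically in $\|\cdot\|_\omega$, with constants depending only on $K$ and $\theta>0$.

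By \eqref{eq:lyap} and $m\le\Lambda$, the first hypothesis holds for $P_t$ for all large $t$, with a fixed $K$. By \eqref{eq:sm1} with $k=0$, there is a ball $\mathcal O$ around $0$, of fixed radius, any two points of which have kernels $P_{t_0}$ at total variation distance at most $1$.

An It\^o process with bounded drift and a bounded, uniformly elliptic diffusion matrix stays in a given tube around a Lipschitz path with a probability bounded below in terms of these data only \cite{SV}, \cite[Section I.8]{Bass}. Apply this to $y$ and a path that moves to $0$ and stays there. We have
\[
r_t=e^{-t/m}r_0+\int_0^tm^{-1}e^{-(t-s)/m}y_s\,ds ,
\]
and $|y_0-r_0|\le C$ on $\{\omega\le8K\}$. So from this set $Z_{t_1}\in\mathcal O$ with probability at least $\theta_1>0$, where $t_1$ and $\theta_1$ are uniform and $t_1$ is as large as we wish. The second hypothesis thus holds for $P_{t_1+t_0}$ with $\theta=\theta_1^2$. A path that waits near $r$ and then moves quickly to $y$ shows that $\mu$ charges every neighbourhood of $(r,y)$. Together with \eqref{eq:lyap}, this proves (i).

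\medskip
\emph{Step 4. The Poisson equation.} For $t\le t_0$ use \eqref{eq:sm1} and \eqref{eq:sm2}. For $t>t_0$ write $P_tf-\mu f=P_{t_0}(P_{t-t_0}f-\mu f)$ and use \eqref{eq:sm1} and (i). Integration in $t$ gives the bounds in (ii). The semigroup property gives $LU_f=\mu f-f$ in distributions, so $U_f$ is smooth for smooth $f$ by H\"ormander's theorem. If $U$ is smooth with polynomial growth and $LU=\kappa_0-f$ with $\kappa_0$ constant, then $U=P_tU+\int_0^tP_s(f-\kappa_0)\,ds$. Letting $t\to\infty$ proves (iv).

For (iii) with smooth data, put $e=f-f'+(L-L')U'_{f'}$. By (ii), $\|e\|_\omega\le C\|(F-F',a-a',f-f')\|_\infty$. Also
\[
L(U_f-U'_{f'})=\mu f-\mu'f'-e .
\]
By (iv), $\mu f-\mu'f'=\mu e$ and $U_f-U'_{f'}=U_e$, since all three functions vanish at $0$. Now (iii) follows from (i) and (ii).

\medskip
\emph{Step 5. Lipschitz data.} Mollification preserves \eqref{eq:class}. By the stability of stochastic differential equations with Lipschitz coefficients, the corresponding semigroups converge pointwise on continuous functions of polynomial growth. So \eqref{eq:sm1} and \eqref{eq:sm2} persist, with derivatives understood almost everywhere, and Step 3 applies unchanged. This gives (i) and the bounds in (ii). The mollified solutions converge to $U_f$ by dominated convergence, and their derivatives $\nabla_r$, $D$ and $D^2$ are locally bounded. Hence the equation in (ii) and the estimate (iii) pass to the limit. \qed

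\begin{thebibliography}{99}

\bibitem{Bass} R. F. Bass, \emph{Diffusions and Elliptic Operators}, Springer, 1998.

\bibitem{BB} Ya. M. Blanter and M. B\"uttiker, Rectification of fluctuations in an underdamped ratchet, \emph{Phys. Rev. Lett.} 81 (1998), 4040--4043.

\bibitem{Bl} N. Blassel, Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity, arXiv:2602.16924.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BuD} A. Budhiraja and P. Dupuis, \emph{Analysis and Approximation of Rare Events}, Springer, 2019.

\bibitem{CBEA} A. Celani, S. Bo, R. Eichhorn and E. Aurell, Anomalous thermodynamics at the microscale, \emph{Phys. Rev. Lett.} 109 (2012), 260603.

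\bibitem{CF} S. Cerrai and M. Freidlin, Large deviations for the Langevin equation with strong damping, \emph{J. Stat. Phys.} 161 (2015), 859--875.

\bibitem{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang, Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients, arXiv:2203.11515.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

\bibitem{DS} P. Dupuis and K. Spiliopoulos, Large deviations for multiscale diffusion via weak convergence methods, \emph{Stochastic Process. Appl.} 122 (2012), 1947--1987.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019), 253--295.

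\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{HS} W. Hu and K. Spiliopoulos, Hypoelliptic multiscale Langevin diffusions: large deviations, invariant measures and small mass asymptotics, \emph{Electron. J. Probab.} 22 (2017); arXiv:1506.06181.

\bibitem{MR} P. Monmarch\'e and M. Ramil, Overdamped limit at stationarity for non-equilibrium Langevin diffusions, \emph{Electron. Commun. Probab.} 27 (2022); arXiv:2110.01238.

\bibitem{PS} G. A. Pavliotis and A. M. Stuart, Periodic homogenization for inertial particles, \emph{Phys. D} 204 (2005), 161--187.

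\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III, 1972, 333--359.

\bibitem{XZ} L. Xie and X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.

\end{thebibliography}

\end{document}
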